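\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Proof of the Modulational Stability of\\ Camassa-Holm Wave Trains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Johnson and Oregero proved, under non-degeneracy hypotheses, that a periodic traveling wave of the Camassa-Holm equation is spectrally stable near the origin if its Whitham modulation system is strictly hyperbolic, and spectrally unstable if that system is elliptic. We give a short proof of a stronger statement, with no spectral perturbation theory. The linearized equation is solved by means of one scalar first order ODE, and the Whitham system is diagonalized by differentiating one integral. It follows that for every smooth wave train the whole $L^2(\R)$-spectrum is purely imaginary and, as Abenda and Grava found, the Whitham system is hyperbolic. Neither strict hyperbolicity nor any non-degeneracy hypothesis is needed.
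\end{abstract}

\section{Introduction}

This paper concerns the periodic traveling waves of the Camassa-Holm (CH) equation
\begin{equation}\label{e:ch}
u_t-u_{txx}+3uu_x=2u_xu_{xx}+uu_{xxx},
\end{equation}
an integrable model for shallow water waves \cite{CH93}. By a \emph{wave train} we mean a smooth, non-constant, periodic solution $u=\phi(\eta)$, $\eta=x-ct$, with $\phi<c$. Let $T$ be its fundamental period and let $\avg{\cdot}$ denote the mean over a period. The frequency, mass and momentum of the wave are\footnote{Using the integrals $TM$, $TP$ in place of the means is a smooth change of variables, and affects none of the statements below.}
\[
k=1/T,\qquad M=\avg{\phi},\qquad P=\tfrac12\avg{\phi^2+(\phi')^2}.
\]
Whitham's theory \cite{W65} predicts that, in a slowly modulated wave train, these quantities evolve in the slow variables $(X,\tau)=(\varepsilon x,\varepsilon t)$ according to a first order system. For the CH equation, in the form obtained in \cite{JO24}, the system is
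\begin{equation}\label{e:W}
\begin{cases}
k_\tau+(ck)_X=0,\\
M_\tau+\avg{\frac32\phi^2+\frac12(\phi')^2}_X=0,\\
P_\tau+\avg{\phi^3-\phi^2\phi''-c(\phi')^2}_X=0.
\end{cases}
\end{equation}
When $U=(k,M,P)$ parameterizes the nearby wave trains up to translation, \eqref{e:W} takes the form $U_\tau=\mathcal W(\phi)U_X$. It is \emph{hyperbolic} at $\phi$ if the eigenvalues of $\mathcal W(\phi)$ are real, \emph{strictly hyperbolic} if they are also distinct, and \emph{elliptic} if one of them is not real.

The spectral stability of $\phi$ to localized perturbations is determined by the linearization of \eqref{e:ch} in the traveling frame,
\begin{equation}\label{e:A}
\mathcal A[\phi]=(1-\pa_\eta^2)^{-1}\pa_\eta\mathcal L[\phi],\qquad
\mathcal L[\phi]=-\pa_\eta(c-\phi)\pa_\eta+c-3\phi+\phi'',
\end{equation}
acting on $L^2(\R)$ with domain $H^1(\R)$. There are two established ways to relate such an operator to a Whitham system. One expands the periodic Evans function at the origin, as in the works of Serre \cite{S05} and of Johnson and Zumbrun \cite{JZ10}. The other perturbs the generalized kernel of the co-periodic problem, as in the work of Benzoni-Gavage, Noble and Rodrigues \cite{BNR14}. Johnson and Oregero \cite{JO24} carried out the second for the CH equation. They use a description of $\ker\mathcal L[\phi]$ from \cite{GMNP22}, determine the Jordan structure at the origin, expand the Bloch operators and their dual bases to second order, and compare the resulting matrix with $\mathcal W(\phi)$ entry by entry.

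Our aim is to show that for the CH equation no expansion is needed, because both problems can be solved exactly in a few lines.

\begin{theorem}\label{T:main}
Let $\phi$ be any wave train of \eqref{e:ch}.
\begin{itemize}
\item[(i)] Up to translation, the nearby wave trains are smoothly parameterized by $(k,M,P)$, and $\mathcal W(\phi)$ is diagonalizable with real eigenvalues.
\item[(ii)] The $L^2(\R)$-spectrum of $\mathcal A[\phi]$ is contained in the imaginary axis.
\end{itemize}
\end{theorem}

The waves considered in \cite{JO24} are wave trains in the above sense. Theorem \ref{T:main} therefore contains the main result of that paper, and removes its non-degeneracy hypotheses.

\begin{corollary}[{\cite[Theorem 1.1]{JO24}}]\label{C:JO}
If \eqref{e:W} is strictly hyperbolic at a wave train $\phi$, then the $L^2(\R)$-spectrum of $\mathcal A[\phi]$ is purely imaginary in a neighborhood of the origin. If \eqref{e:W} is elliptic at $\phi$, then this spectrum meets the open right half-plane.
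\end{corollary}

Indeed, the first assertion follows from (ii), and the second holds because by (i) the elliptic case never occurs. The proof in \cite{JO24} also shows that the eigenvalues of $\mathcal W(\phi)$ determine the slopes of the spectral curves through the origin. Although we do not need this fact, we recover it in Appendix \ref{a:curves}.

\begin{remark}
The hyperbolicity in (i) is due to Abenda and Grava \cite{AG05}, who derived the modulation system from an averaged Lagrangian. The parameters $y_j$ below are twice their Riemann invariants, and \eqref{e:alpha} is equivalent to their formula for the speeds. The prototype is Whitham's calculation for the KdV equation \cite{W65}. We give a direct proof for the system \eqref{e:W}.
\end{remark}

\begin{remark}
The strategy for (ii) is the squared eigenfunction method, which Bottman and Deconinck \cite{BD09} used to prove the spectral stability of KdV cnoidal waves; see also \cite{UD20}. The Lax pair of the CH equation is from \cite{CH93}, its periodic spectral theory is developed in \cite{CM99}, and its squared eigenfunctions are studied in \cite{CGI07}. For the stability of CH wave trains to periodic perturbations, see Lenells \cite{L05}, who also uses integrability, and \cite{GMNP22}. We are not aware of an earlier statement of (ii). The Lax pair serves here only as motivation. Beyond elementary analysis, the proof uses only the classical theorems of Floquet and Hurwitz.
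\end{remark}

The paper is arranged as follows. Section \ref{s:basic} parameterizes the wave trains by the roots of a cubic. Section \ref{s:W} diagonalizes the Whitham system, and Section \ref{s:spec} solves the linearized equation. The proof of Theorem \ref{T:main} is completed in Section \ref{s:proof}.

\section{Basic Properties of the Wave Trains}\label{s:basic}

\subsection{Existence and Parameterization}

Given a wave train, put $y=c-\phi>0$ and $m=\phi-\phi''=c-y+y''$. Equation \eqref{e:ch} becomes $ym'+2y'm=0$. Integrating twice gives constants $a$ and $E$ such that
\begin{equation}\label{e:profile}
m=\frac{a}{y^2},\qquad 2y''=N'(y),\qquad (y')^2=N(y),\qquad\text{where}\quad N(s):=(c-s)^2+2E-\frac{2a}{s}.
\end{equation}
In particular $y$ is real analytic. Since $y$ is not constant, $y_1=\min y$ and $y_2=\max y$ are simple zeros of $N$, and $N\geq0$ between them. As $sN(s)$ is a monic cubic, it follows that
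\begin{equation}\label{e:N}
N(s)=\frac{(s-y_1)(s-y_2)(s-y_3)}{s},\qquad 0<y_1<y_2<y_3,
\end{equation}
and comparing coefficients gives
\begin{equation}\label{e:vieta}
2c=y_1+y_2+y_3,\qquad c^2+2E=y_1y_2+y_1y_3+y_2y_3,\qquad 2a=y_1y_2y_3.
\end{equation}
Thus $a>0$, and so $m>0$. Conversely, each triple $0<y_1<y_2<y_3$ determines a wave train through \eqref{e:vieta} and \eqref{e:profile}. It is unique once we require $y(0)=y_1$, as we do from now on.

Write $\pa_j=\pa/\pa y_j$. The substitution $s=y_1\cos^2\theta+y_2\sin^2\theta$ gives
\[
T=2\int_{y_1}^{y_2}\frac{ds}{\sqrt{N(s)}}=4\int_0^{\pi/2}\sqrt{\frac{s}{y_3-s}}\,d\theta.
\]
The last integrand has a positive derivative in $s$ and a negative derivative in $y_3$. Hence
\begin{equation}\label{e:Tj}
\pa_1T>0,\qquad \pa_2T>0,\qquad \pa_3T<0.
\end{equation}

\subsection{The Averaged Fluxes}

From $\phi''=\phi-m$, $(\phi')^2=\phi^2+2E-2my$ and $a=my^2$ we get
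\[
\tfrac32\phi^2-\tfrac12(\phi')^2+y\phi''=c\phi-E,\qquad
\phi^3+y\phi\phi''=\tfrac c2\left(\phi^2+(\phi')^2\right)-(cE-a).
\]
Since $\avg{y\phi''}=\avg{(\phi')^2}=-\avg{\phi\phi''}$, the means of the two left hand sides are the last two fluxes in \eqref{e:W}. The Whitham system is therefore
\begin{equation}\label{e:W2}
U_\tau+(cU-B)_X=0,\qquad B:=(0,\,E,\,cE-a).
\end{equation}
The mean of the first identity also reads $P+\avg{\phi^2}=cM-E$, that is, $P=\avg{y\phi}-E$. Consequently
\begin{equation}\label{e:F}
(T,TM,TP)=\int_0^TF(y)\,d\eta=\oint_\Gamma\frac{F(s)\,ds}{\sqrt{N(s)}},\qquad
F(s):=\big(1,\;c-s,\;s(c-s)-E\big).
\end{equation}
Here $\Gamma$ is a circle with $[y_1,y_2]$ inside and $0,y_3$ outside. The square root is cut along $[y_1,y_2]$, and its sign is chosen so that $\oint_\Gamma N^{-1/2}ds=T$. The same $\Gamma$ serves for all nearby wave trains.

\section{Hyperbolicity of the Whitham Modulation Equations}\label{s:W}

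\begin{proposition}\label{P:W}
The map $(y_1,y_2,y_3)\mapsto U$ is a local diffeomorphism. For $j=1,2,3$, the vector $\pa_jU$ is an eigenvector of $\mathcal W(\phi)$ with the real eigenvalue
\begin{equation}\label{e:alpha}
\alpha_j=\frac{T}{2\pa_jT}-c.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{e:vieta} and $N(y_j)=0$,
\[
2\pa_jc=1,\qquad 2\pa_jE=c-y_j,\qquad 2\pa_ja=\frac{2a}{y_j}=(c-y_j)^2+2E.
\]
These give
\begin{equation}\label{e:dF}
2\pa_j(c,\,E,\,cE-a)=F(y_j),\qquad
2\pa_jF(s)=(0,\,1,\,s+y_j-c)=\frac{F(y_j)-F(s)}{s-y_j}.
\end{equation}
By \eqref{e:N} we also have $2\pa_jN^{-1/2}=N^{-1/2}/(s-y_j)$. Hence $\pa_j(FN^{-1/2})=F(y_j)\,\pa_jN^{-1/2}$, and integrating over $\Gamma$ yields
\begin{equation}\label{e:key}
\pa_j(T,TM,TP)=F(y_j)\,\pa_jT.
\end{equation}
The components of $F$ are polynomials of degrees $0,1,2$, so the three vectors $F(y_j)$ are linearly independent. Together with \eqref{e:Tj}, this shows that $(T,TM,TP)$ is a local system of coordinates, and hence so is $U$.

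Since $TU=(1,TM,TP)$, equations \eqref{e:dF} and \eqref{e:key} give $\pa_j(TU)=2(\pa_jT)\,\pa_jB$. Therefore
\[
\mathcal W(\phi)\,\pa_jU=\pa_j(B-cU)=\frac{\pa_j(TU)}{2\pa_jT}-\frac U2-c\,\pa_jU=\alpha_j\,\pa_jU.\qedhere
\]
\end{proof}

\section{Spectral Stability Theory}\label{s:spec}

\subsection{Linearization}

Put $Q=c-3\phi+\phi''=2y-c-m$, so that $\mathcal L[\phi]v=-(yv')'+Qv$. Using $y''=m+y-c$, the spectral equation $\lambda(v-v'')=(\mathcal L[\phi]v)'$ becomes the third order ODE
\begin{equation}\label{e:lin}
\lambda p=yp'+2y'p-2mv'-m'v,\qquad p:=v-v''.
\end{equation}
Its \emph{multipliers} are the eigenvalues of the map $v\mapsto v(\cdot+T)$ on its three-dimensional solution space. They are the zeros of the characteristic polynomial $D(\lambda,\cdot)$ of this map, a monic cubic whose coefficients are entire in $\lambda$. The following fact is standard, and we include the proof because $\mathcal A[\phi]$ is nonlocal.

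\begin{lemma}\label{L:floquet}
A number $\lambda$ belongs to the $L^2(\R)$-spectrum of $\mathcal A[\phi]$ if and only if \eqref{e:lin} has a multiplier of modulus one.
\end{lemma}

\begin{proof}
Let $g\in L^2(\R)$. Setting $z_1=v$, $z_2=yv'-\lambda v+g$ and $z_3=z_2'-Qv$ turns the equation $(\lambda-\mathcal A[\phi])v=g$ into
\[
z_1'=(\lambda z_1+z_2-g)/y,\qquad z_2'=Qz_1+z_3,\qquad z_3'=g-\lambda z_1.
\]
Solutions $v\in H^1$ correspond exactly to solutions $z\in L^2$; note that $v\in H^1$ gives $z_2,z_2''\in L^2$. By Floquet's theorem, a periodic change of variables makes the coefficient matrix constant. If no multiplier has modulus one, this matrix has no imaginary eigenvalue, and the Fourier transform gives a unique solution $z\in L^2$, bounded in terms of $g$.

Conversely, let $v\neq0$ solve \eqref{e:lin} with $v(\cdot+T)=\mu v$ and $|\mu|=1$. For $0\neq\chi\in C_c^\infty(\R)$, the functions $v_n=\chi(\cdot/n)v$ satisfy $\|(\lambda-\mathcal A[\phi])v_n\|_{L^2}=\mathcal O(1/n)\|v_n\|_{L^2}$.
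\end{proof}

\subsection{Explicit Floquet Solutions}

Let $\lambda\neq0$, and let $w$ be a root of the cubic equation
\begin{equation}\label{e:cubic}
(w-y_1)(w-y_2)(w-y_3)=\lambda^2w.
\end{equation}
Then $w\notin\{0,y_1,y_2,y_3\}$ and $N(w)=\lambda^2$. Consider the first order problem\footnote{In the traveling frame, the Lax pair of the CH equation is $\psi''=(\frac14-\frac{m}{2w})\psi$, $\psi_t=(y-w)\psi'-\frac12y'\psi$. Problem \eqref{e:f} comes from writing $\psi^2=e^{\lambda t}f(\eta)$ in the second equation.}
\begin{equation}\label{e:f}
\lambda f=(y-w)f'-y'f,\qquad f(0)=1.
\end{equation}
Where $y\neq w$, the equation reads $f'=\rho f$ with
\[
\rho:=\frac{\lambda+y'}{y-w}.
\]
At a point where $y=w$ we have $y'=\pm\lambda\neq0$, so $\rho$ has either a removable singularity or a simple pole of residue $2$. In both cases $f$ continues analytically through the point. Thus \eqref{e:f} has a unique real analytic solution on $\R$, and by uniqueness
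\[
f(\eta+T)=\mu f(\eta),\qquad \mu:=f(T).
\]

\begin{proposition}\label{P:sol}
With the above notation, the following hold.
\begin{itemize}
\item[(a)] The function $v=f'$ solves \eqref{e:lin}.
\item[(b)] If \eqref{e:cubic} has three distinct roots, then the corresponding numbers $\mu_1,\mu_2,\mu_3$ are all the multipliers of \eqref{e:lin}, counted with multiplicity.
\item[(c)] If $|\mu|=1$, then $\lambda^2$ is real. If in addition $\lambda$ is real, then $\mu=\pm1$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) By continuity we may work where $y\neq w$. From \eqref{e:profile} and $\lambda^2=N(w)$ we obtain the Riccati equation
\begin{equation}\label{e:riccati}
R:=2\rho'+\rho^2=\frac{N(w)-N(y)-N'(y)(w-y)}{(w-y)^2}=1-\frac{2a}{wy^2}=1-\frac{2m}{w}.
\end{equation}
Since $f'''=(\rho''+3\rho\rho'+\rho^3)f=Rf'+\frac12R'f$, the function $p=f'-f'''$ satisfies
\[
wp=2mf'+m'f.
\]
Next, apply $\pa_\eta-\pa_\eta^3$ to \eqref{e:f} and use $y'''-y'=m'$. This gives
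\[
\lambda p=(y-w)p'+2y'p+2m'f'+m''f.
\]
Substituting $wp'=2mf''+3m'f'+m''f$, we obtain \eqref{e:lin} with $v=f'$.

(b) At $\eta=0$ we have $y=y_1$ and $y'=y'''=0$. With $r=1/(y_1-w)$ and $\beta=y''(0)$, equation \eqref{e:f} and its first two derivatives give
\[
v(0)=\lambda r,\qquad v'(0)=\lambda^2r^2+\beta r,\qquad v''(0)=\lambda^3r^3+2\beta\lambda r^2.
\]
The Wronskian of the three solutions at $\eta=0$ is therefore the Vandermonde determinant
\[
\lambda^6r_1r_2r_3\prod_{i<j}(r_j-r_i)\neq0.
\]
So they form a basis, in which translation by $T$ has the matrix $\operatorname{diag}(\mu_1,\mu_2,\mu_3)$.

(c) Let $|\mu|=1$, and suppose that $w$ is not real. Then $\rho$ is smooth, $f$ has no zeros, and $|f|\im\rho$ is $T$-periodic. But by \eqref{e:riccati} and $m>0$, its derivative
\[
\big(|f|\im\rho\big)'=|f|\big(\im\rho'+\re\rho\,\im\rho\big)=\tfrac12|f|\im R=-m|f|\im\frac1w
\]
never vanishes, which is impossible. Hence $w$ is real, and so is $\lambda^2=N(w)$. If $\lambda$ is real too, then $f$ is real-valued, and so $\mu=\pm1$.
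\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{s:proof}

Part (i) is contained in Proposition \ref{P:W}. For part (ii), by Lemma \ref{L:floquet} we must show that for every $\mu$ on the unit circle, $D(\cdot,\mu)$ has no zeros in either of the half-planes $\pm\re\lambda>0$.

The discriminant of \eqref{e:cubic} is a polynomial in $\lambda$ which does not vanish at $\lambda=0$. So the roots are distinct for all $\lambda$ outside a finite set $Z$. Let $S$ be the finite set consisting of $\pm1$ and of the multipliers at the points of $Z$. If $|\mu|=1$ and $\mu\notin S$, then Proposition \ref{P:sol}(b),(c) shows that all zeros of $D(\cdot,\mu)$ lie on the imaginary axis.

Every other point $\mu$ of the unit circle is a limit of such points. By Hurwitz's theorem, a locally uniform limit of zero-free holomorphic functions on a connected open set is either zero-free or identically zero. Thus on each half-plane $D(\cdot,\mu)$ is zero-free or vanishes identically. The latter is impossible, because Proposition \ref{P:sol}(b),(c) gives $D(\lambda,\mu)\neq0$ whenever $\lambda\notin Z$ and $\lambda^2\notin\R$. This proves Theorem \ref{T:main}, and with it Corollary \ref{C:JO}. \qed

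\appendix
\section{The Spectral Curves Near the Origin}\label{a:curves}

The formulas above also yield the correspondence between Whitham's theory and the spectrum that underlies \cite{JO24}. It reflects the principle, due to Flaschka, Forest and McLaughlin \cite{FFM80} for the KdV equation, that the Whitham speeds can be read off at the branch points of the spectral curve. This appendix is not used in the proof of Theorem \ref{T:main}.

\begin{proposition}
For every wave train $\phi$, the spectrum of $\mathcal A[\phi]$ near the origin consists of three analytic curves
\[
\lambda_j(\xi)=ik\xi(\alpha_j+c)+\mathcal O(\xi^3),\qquad \xi\in\R,\quad|\xi|\ll1,
\]
where $e^{i\xi}$ is the associated multiplier and the $\alpha_j$ are the eigenvalues of $\mathcal W(\phi)$.
\end{proposition}

\begin{proof}
For small $\lambda$, let $w_j(\lambda)$ be the root of \eqref{e:cubic} near $y_j$. It is analytic and even in $\lambda$. Hence
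\[
\kappa_j(\lambda):=\lambda\oint_\Gamma\frac{ds}{(s-w_j(\lambda))\sqrt{N(s)}}
\]
is analytic and odd. The identity $2\pa_jN^{-1/2}=N^{-1/2}/(s-y_j)$ gives $\kappa_j'(0)=2\pa_jT\neq0$.

Suppose that $\lambda^2\notin\R$, so that $w_j\notin\R$. Shrinking $\Gamma$ onto $[y_1,y_2]$ crosses at most the pole $s=w_j$, which contributes $2\pi i\lambda/\sqrt{N(w_j)}=\pm2\pi i$ to $\kappa_j$. Since $y'/(y-w_j)$ has mean zero,
\[
e^{\kappa_j(\lambda)}=\exp\int_0^T\frac{\lambda\,d\eta}{y-w_j}=\exp\int_0^T\frac{\lambda+y'}{y-w_j}\,d\eta=\mu_j.
\]
By Proposition \ref{P:sol}(b) and continuity, $D(\lambda,\mu)=\prod_j(\mu-e^{\kappa_j(\lambda)})$ for all small $\lambda$. By Lemma \ref{L:floquet}, the spectrum near the origin then consists of the curves
\[
\lambda_j(\xi)=\kappa_j^{-1}(i\xi)=\frac{i\xi}{2\pa_jT}+\mathcal O(\xi^3),
\]
and $1/(2\pa_jT)=k(\alpha_j+c)$ by \eqref{e:alpha}.
\end{proof}

\end{document}
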